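# A short proof of the Shannon–McMillan–Breiman theorem for random fields with densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdan, Parry and Thouvenot proved the pointwise Shannon–McMillan–Breiman theorem for absolutely continuous stationary random fields by a multiscale covering and counting argument. We deduce it from the ergodic theorem and two elementary lemmas, in every dimension, including $L^1$ convergence and the case of entropy $-\infty$. The main point is a likelihood-ratio inequality that makes the Algoet–Cover sandwich work for the lexicographic order. The same proof handles arbitrary state spaces and amenable groups.

## 1. Introduction

Let $(T^g)_{g\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\mathbb P)$. Given a random variable $X_0$, write
$$X_g=X_0\circ T^g,\qquad X_A=(X_g)_{g\in A},\qquad B_n=\{0,\dots,n-1\}^d .$$

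**Theorem 1** (Hamdan–Parry–Thouvenot). *Let $X_0\in L^2$ be real valued, and suppose that $X_A$ has a Lebesgue density $f_A$ for every finite $A\subset\mathbb Z^d$. Put $I_n=-\log f_{B_n}(X_{B_n})$. Then the Shannon entropy*
$$h=\lim_n n^{-d}\,\mathbb E I_n\in[-\infty,\infty)$$
*exists, and $n^{-d}I_n\to h$ almost surely. If $h>-\infty$, the convergence also holds in $L^1$.*

This is the theorem of [HPT, Section 7], where it is written out for $d=2$. The statement there also mentions, in parentheses, a criterion for $h$ to be finite. That criterion needs a correction, which we give in Section 4.

We prove Theorem 1 in the following more general form.

**Theorem 2.** *Let $X_0$ take values in an arbitrary probability space $(S,\mathcal S,\lambda)$. Suppose that $X_A$ has a density $p_A$ with respect to $\lambda^A$ for every finite $A\subset\mathbb Z^d$. Put $L_n=\log p_{B_n}(X_{B_n})$. Then $n^{-d}\,\mathbb E L_n$ converges to some $D\in[0,\infty]$, and $n^{-d}L_n\to D$ almost surely. If $D<\infty$, the convergence also holds in $L^1$.*

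Beyond basic integration theory, the proof uses only the ergodic theorem [Kr, Chapter 6]:

**(E)** *If $\phi\in L^1$, then $n^{-d}\sum_{g\in B_n}\phi\circ T^g\to\mathbb E\phi$ almost surely and in $L^1$.*

By truncation, the almost sure statement remains true if $\phi^-\in L^1$ and $\mathbb E\phi=+\infty$.

*Theorem 2 implies Theorem 1.* Let $\lambda$ be the standard Gaussian measure, and let $u=\frac12(X_0^2+\log 2\pi)\in L^1$. Then
$$I_n=\sum_{g\in B_n}u\circ T^g-L_n ,$$
so (E) gives Theorem 1 with $h=\mathbb Eu-D$. ∎

### Earlier proofs

For $d=1$, almost sure convergence for densities is due to Barron [B1] and Orey [O]. The simplest proof I know is the sandwich argument of Algoet and Cover [AC].

For finite alphabets and $d\ge2$, the lexicographic past was used to prove mean convergence (see Föllmer [F]). Kieffer [Ki] extended mean convergence to amenable groups by using a random order. Almost sure convergence is due to Ornstein and Weiss [OW], and was extended to tempered Følner sequences by Lindenstrauss [L] and Weiss [W]. These pointwise proofs use covering and counting arguments in addition to the ergodic theorem, as do later extensions such as [NP].

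For densities and $d\ge 2$, the only earlier proof I know is that of [HPT], which adapts [OW]. It proceeds as follows:

1. It shows that the lower limit is invariant.
2. It proves uniform integrability using martingales.
3. It changes variables so that the one-site density is bounded below on its support.
4. It applies a Vitali lemma repeatedly at widely separated scales, counts the resulting packings, and estimates the volume of a typical set.

The existence and the value of the entropy rate are treated in separate lemmas.

### What is new

The proof below needs none of these four steps, and it obtains the entropy rate along the way. It uses neither martingale convergence nor conditional distributions given infinitely many variables.

Its outline is the sandwich of [AC]. In one dimension, the product over a block of the conditional densities given the entire past is the conditional density of that block given its past. For $d\ge2$ this identity breaks down, because a cube is not an interval of the lexicographic order: sites outside the cube are interleaved with sites inside it.

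Our observation is that the inequality needed for the sandwich survives. Factor the density on a larger finite set by the chain rule, and replace only the factors belonging to the cube. The result is still a probability density. This gives inequality (6) below, which takes the place of the whole covering argument.

Of the auxiliary tools, Lemma 1(b) is the Borel–Cantelli lemma as used in [AC]. Lemma 1(a) is a form of an inequality of Pinsker [P], and the idea of using it to show that log densities are Cauchy in $L^1$ appears in Barron [B2].

## 2. Two lemmas

Put $\eta(\delta)=\delta+\sqrt{8\delta}$.

**Lemma 1.**

*(a) If $\mathbb Ee^Z\le1$, then $Z^+\in L^1$, the number $\delta=-\mathbb EZ$ lies in $[0,\infty]$, and $\mathbb E|Z|\le\eta(\delta)$.*

*(b) If $\mathbb Ee^{Z_n}\le1$ for all $n$ and $a_n/\log n\to\infty$, then $\limsup_n Z_n/a_n\le0$ almost surely.*

*Proof.* (a) We have $Z^+\le e^Z$, and we may assume $\delta<\infty$. Taking expectations in $e^Z\ge1+Z+\frac12(Z^+)^2$ gives $\mathbb E[(Z^+)^2]\le2\delta$. Hence $\delta\ge0$ and $\mathbb E|Z|=\delta+2\mathbb EZ^+\le\delta+2\sqrt{2\delta}$.

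(b) For each $\varepsilon>0$, the probabilities $\mathbb P(Z_n>\varepsilon a_n)\le e^{-\varepsilon a_n}$ are summable. Apply Borel–Cantelli. ∎

For finite $A$ and $g\notin A$, a *kernel* is a measurable function $r(x_g\mid x_A)\ge0$ whose $\lambda$-integral in $x_g$ equals $1$ for every $x_A$. The constant $1$ is a kernel. So is the conditional density of $X_g$ given $X_A$. Explicitly, with $m=\int p_{A\cup\{g\}}\,\lambda(dx_g)$, this is $p_{A\cup\{g\}}/m$ where $0<m<\infty$, and $1$ elsewhere.

We write $p(g\mid A)$ for this conditional density evaluated at $X$. With $p_\emptyset=1$, we have almost surely
$$p(g\mid A)=\frac{p_{A\cup\{g\}}(X_{A\cup\{g\}})}{p_A(X_A)}\in(0,\infty).$$

Order $\mathbb Z^d$ lexicographically and write $C_{<g}=\{a\in C:a<g\}$. For finite $C$, telescoping gives the chain rule
$$p_C(X_C)=\prod_{g\in C}p(g\mid C_{<g}).\tag{1}$$

**Lemma 2** (replacing factors). *Let $B\subset C$ be finite. For each $g\in B$, let $r_g(x_g\mid x_{C_{<g}})$ be a kernel. Then*
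$$\mathbb E\prod_{g\in B}\frac{r_g(X_g\mid X_{C_{<g}})}{p(g\mid C_{<g})}\le1 .$$

*Proof.* For $g\in C\setminus B$, let $r_g$ be the conditional density of $X_g$ given $X_{C_{<g}}$. Put $r=\prod_{g\in C}r_g$. Integrating out the variables from the last site to the first shows that $\int r\,d\lambda^C=1$. By (1), the expectation in question is
$$\mathbb E\,\frac{r(X_C)}{p_C(X_C)}=\int_{\{p_C>0\}}r\,d\lambda^C\le1.\qquad ∎$$

## 3. Proof of Theorem 2

For finite $K\subset\mathbb Z^d$, put $\ell_K=\log p(0\mid K_{<0})$. Both the law of $X$ and the order are translation invariant, so almost surely
$$\ell_K\circ T^g=\log p\big(g\mid (K+g)_{<g}\big).\tag{2}$$
Let $Q_k=\{-k,\dots,k\}^d$. For $n>2k$, let
$$B_{n,k}=\{g\in B_n:Q_k+g\subset B_n\}=B_{n-2k}+(k,\dots,k).$$

**Step 1: the means.** Let $K\subset K'$ be finite. Apply Lemma 2 with $B=\{0\}$ and $C=K'\cup\{0\}$. Taking $r_0=1$, and then taking $r_0$ to be the conditional density given $X_{K_{<0}}$, we obtain
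$$\mathbb Ee^{-\ell_{K'}}\le1,\qquad \mathbb Ee^{\ell_K-\ell_{K'}}\le1.\tag{3}$$
By Lemma 1(a), every $\ell_K^-$ is integrable, and $D_K:=\mathbb E\ell_K\in[0,\infty]$ is nondecreasing in $K$. Define
$$D=\sup_KD_K=\lim_kD_{Q_k}.$$
By (1) and (2), $\mathbb EL_n=\sum_{g\in B_n}D_{B_n-g}$. Hence
$$|B_{n,k}|\,D_{Q_k}\le\mathbb EL_n\le n^dD .$$
Letting $n\to\infty$ and then $k\to\infty$ gives
$$n^{-d}\,\mathbb EL_n\to D.\tag{4}$$

**Step 2: the lower bound.** Fix $k$ and apply Lemma 2 with $B=C=B_n$. For $g\in B_{n,k}$, let $r_g$ be the conditional density given $X_{(Q_k+g)_{<g}}$. For the other $g$, let $r_g=1$. By (1) and (2),
$$\mathbb E\exp\Big(\sum_{g\in B_{n,k}}\ell_{Q_k}\circ T^g-L_n\Big)\le1 .$$
Lemma 1(b) and (E) give $\liminf_n n^{-d}L_n\ge D_{Q_k}$ almost surely. Since $k$ is arbitrary,
$$\liminf_n n^{-d}L_n\ge D\quad\text{almost surely}.$$
This finishes the proof when $D=\infty$. From now on assume $D<\infty$.

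**Step 3: the upper bound.** By (3) and Lemma 1(a),
$$\|\ell_K-\ell_{K'}\|_1\le\eta(D-D_K)\qquad(K\subset K').$$
Thus $(\ell_{Q_k})$ is Cauchy in $L^1$. Its limit $\ell$ satisfies
$$\mathbb E\ell=D,\qquad \|\ell_K-\ell\|_1\le\eta(D-D_K)\quad\text{for every finite }K.\tag{5}$$

Fix $n$ and let $m\ge n$. Apply Lemma 2 with $B=B_n$ and $C=Q_m$, taking $r_g$ to be the conditional density given $X_{(B_n)_{<g}}$. By (1), the numerators multiply to $e^{L_n}$. By (2), we therefore have
$$\mathbb E\exp\Big(L_n-\sum_{g\in B_n}\ell_{Q_m-g}\circ T^g\Big)\le1.\tag{6}$$
As $m\to\infty$, we have $D_{Q_m-g}\to D$ for each $g$. By (5), the exponent in (6) converges in $L^1$ to
$$Z_n:=L_n-\sum_{g\in B_n}\ell\circ T^g .$$
Fatou's lemma along an almost surely convergent subsequence gives $\mathbb Ee^{Z_n}\le1$. Lemma 1(b) and (E) now give
$$\limsup_n n^{-d}L_n\le\mathbb E\ell=D\quad\text{almost surely}.$$

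**Step 4: convergence in $L^1$.** By (4), $\delta_n:=-\mathbb EZ_n=n^dD-\mathbb EL_n$ is $o(n^d)$. Lemma 1(a) gives $\|Z_n\|_1\le\eta(\delta_n)=o(n^d)$. Together with (E) applied to $\ell$, this shows that $n^{-d}L_n\to D$ in $L^1$. ∎

Theorems 1 and 2 are now proved. The remaining two sections are complements.

## 4. When is the entropy finite?

Let $\operatorname{MI}(X_0;X_A)$ denote mutual information, that is, the relative entropy of the joint law with respect to the product of the two marginal laws. We use the standard fact that, for countable $A$, it is the supremum of $\operatorname{MI}(X_0;X_{A'})$ over finite $A'\subset A$ [P, Chapter 2].

Let $\Pi=\{g:g<0\}$, and let $h(X_0)=-\mathbb E\log f_{\{0\}}(X_0)\in[-\infty,\infty)$.

**Proposition 3.** *In Theorem 1,*
$$h=h(X_0)-\operatorname{MI}(X_0;X_\Pi).$$
*In particular, $h$ is finite if and only if both terms on the right are finite.*

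*Proof.* We have $h=\mathbb Eu-D$ and $h(X_0)=\mathbb Eu-D_\emptyset$. If $D_\emptyset=\infty$, both sides of the formula are $-\infty$. Otherwise, for finite $A\subset\Pi$,
$$\operatorname{MI}(X_0;X_A)=\mathbb E(\ell_A-\ell_\emptyset)=D_A-D_\emptyset .$$
Taking the supremum over $A$ gives $\operatorname{MI}(X_0;X_\Pi)=D-D_\emptyset$. ∎

The parenthetical assertion in [HPT] is that, for $d=2$, $h$ is finite if and only if $\operatorname{MI}(X_0;X_{\mathbb N^2\setminus\{0\}})<\infty$, where $\mathbb N=\{0,1,\dots\}$. The "only if" part follows from Proposition 3 for the reversed order, since $\mathbb N^2\setminus\{0\}\subset-\Pi$. The "if" part is false, as the following example shows.

Let $Y^{(s)}$, $s\in\mathbb Z$, be independent copies of the centered stationary Gaussian sequence whose spectral measure is uniform on $[-1,1]\subset[-\pi,\pi]$. Put
$$X_{(i,j)}=Y^{(i+j)}_i .$$
This field is stationary. It is ergodic because translation by $(0,1)$ shifts the i.i.d. sequence $(Y^{(s)})$. Its finite marginals have densities, because a nonzero trigonometric polynomial cannot vanish on an interval, so the covariance matrices are nonsingular.

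Here $X_0$ is independent of $X_{\mathbb N^2\setminus\{0\}}$, so the mutual information with the quadrant is zero. On the other hand, the spectral density vanishes on an interval. By the Szegő–Kolmogorov formula, the conditional variance $\sigma_k^2$ of $X_0$ given $X_{(-1,1)},\dots,X_{(-k,k)}$ tends to $0$. Therefore
$$\operatorname{MI}(X_0;X_\Pi)\ge\tfrac12\log\big(\operatorname{Var}(X_0)/\sigma_k^2\big)\to\infty,$$
and $h=-\infty$. The criterion must therefore be replaced by Proposition 3. The convergence statements of [HPT] are unaffected.

## 5. Amenable groups

With Kieffer's random order [Ki] in place of the lexicographic order, the same proof works on amenable groups.

Let $G$ be a countably infinite amenable group with identity $e$. Let $(F_n)$ be a tempered Følner sequence. This means that $|aF_n\triangle F_n|=o(|F_n|)$ for each $a\in G$, and that $|\bigcup_{k<n}F_k^{-1}F_n|=O(|F_n|)$. For ergodic actions of $G$, statement (E) holds for averages over $F_n$, by Lindenstrauss's pointwise ergodic theorem [L, Theorem 1.2] and the mean ergodic theorem.

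**Theorem 4.** *Suppose also that $|F_n|/\log n\to\infty$. Then Theorem 2 holds for ergodic measure-preserving left actions of $G$, with $X_g=X_e\circ T^g$ and with $F_n$, $|F_n|$ in place of $B_n$, $n^d$. The limit $D$ does not depend on $(F_n)$.*

*Proof.* Adjoin i.i.d. uniform variables $(U_a)_{a\in G}$, independent of the original system, with $U_a\circ T^g=U_{ag}$. The product action is ergodic, because the Bernoulli shift is mixing.

Declare $a<g$ when $U_a<U_g$, and put $\ell_K=\log p(e\mid K_{<e})$. Then (2) becomes
$$\ell_K\circ T^g=\log p\big(g\mid(Kg)_{<g}\big).$$
The chain rule and Lemma 2 hold for every fixed total order. We may therefore apply them conditionally on $U$ and then integrate over $U$.

Choose finite sets $Q_k\uparrow G$. Repeat Steps 1–4, reading $Kg^{\pm1}$ for $K\pm g$ and replacing $B_{n,k}$ by
$$F_{n,k}=\{g\in F_n:Q_kg\subset F_n\}.$$
Lemma 1(b) applies with $a_n=|F_n|$.

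Only two properties of $B_{n,k}$ were used. Step 1 needs $|F_{n,k}|/|F_n|\to1$, which follows from the Følner property. Step 2 needs the almost sure part of (E) for sums over $F_{n,k}$. For $\phi\in L^1$ and $M\in\mathbb N$, the bound $|\phi|\le M+(|\phi|-M)^+$ gives
$$\limsup_n\frac1{|F_n|}\sum_{g\in F_n\setminus F_{n,k}}|\phi|\circ T^g\le\mathbb E(|\phi|-M)^+\quad\text{almost surely}.$$
The right side tends to $0$ as $M\to\infty$, so the omitted sites do not affect the limit. The case $\phi^-\in L^1$, $\mathbb E\phi=\infty$ again follows by truncation.

Finally, $D=\sup_K\mathbb E\ell_K$ does not involve $(F_n)$. ∎

Taking $S$ finite and $\lambda$ uniform recovers Lindenstrauss's Shannon–McMillan–Breiman theorem [L, Theorem 1.3] directly from his ergodic theorem. For finite alphabets, Weiss [W] also removes the growth and ergodicity assumptions, which we have not done here.
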